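\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\title{Classification of uniaxial equilibria\\ in nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\I{\mathbf I}
\def\bd{\bar\delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\maketitle

\begin{abstract}
We classify the uniaxial solutions of the three-dimensional Landau-de Gennes equations with one elastic constant. The domain and the smooth bulk potential are arbitrary, and no boundary condition, symmetry or minimality is assumed. For the usual quartic potential, a uniaxial solution either has constant director or is a radial hedgehog, up to a translation and a fixed orthogonal transformation of the director. This proves a conjecture of Lamy for that potential. For general potentials the conjecture is false: there are exactly four further families of local solutions. We describe them explicitly and determine the potentials for which they occur.
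\end{abstract}

\section{Introduction}

The Landau-de Gennes theory records the orientational order of a nematic by a symmetric traceless matrix $Q$. When two eigenvalues of $Q$ agree, the state is uniaxial, and is specified by a number $s$ and a direction $n$. The classical director theories use only such states. It is therefore natural to ask which equilibria of the tensor theory are uniaxial everywhere. Two kinds are well known: those with constant director, and the radial hedgehogs.

Lamy \cite{lamy} showed that the director of a uniaxial equilibrium obeys an additional first order equation, which makes the problem overdetermined. He deduced that the director is constant if the equilibrium is invariant in one direction. For analytic potentials with a growth condition, he also proved that a uniaxial equilibrium in a ball with radial anchoring is a hedgehog. He conjectured that, for any domain and any boundary conditions, the non trivial uniaxial equilibria are spherically symmetric \cite[Section~6]{lamy}.

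The closest later work that we know of is by Majumdar and Wang \cite{mw}, for the quartic potential. They obtain the hedgehog, up to an orthogonal transformation, when the director has a separable form in spherical coordinates. They also rule out the escaped director, and non trivial solutions with a fixed eigenvector. They leave the general question open. In another direction, uniaxial minimizers at low temperature are studied by energy methods in \cite{hm,hmp}.

Here we answer the question for every smooth bulk potential. Theorem~\ref{main} states that a uniaxial equilibrium has constant director, or is a hedgehog, or belongs locally to one of four explicit families. Each of these families requires a special potential. In particular \emph{the conjecture holds for the quartic potential, in every domain and at every temperature} (Corollary~\ref{coranalytic}). On the other hand \emph{it fails for some coercive analytic potentials}, such as $|Q|^6$. For all potentials outside the special list we also obtain a statement proposed in \cite{lamy} as a first step: under normal anchoring, only balls and spherical shells can carry a uniaxial equilibrium (Corollary~\ref{coranchoring}).

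The proof begins with the observation that $n$ is a harmonic morphism for the conformally flat metric $s^4|dx|^2$. By a theorem of Baird and Eells \cite{be}, its level curves are then geodesics. Harmonic morphisms are classified on three-dimensional space forms \cite{bw}, and Heller \cite{heller} proved a rigidity theorem on conformally flat three-spheres by global integration. Neither result applies here, since our metric is unknown and only locally defined. We use instead the three-dimensional Newman-Penrose formalism \cite{aazami,nt}. The main new step is to integrate its equations along a complex null direction. The unknowns turn out to be algebraic in that direction, and their expansions at infinity exclude the generic case.

Section~\ref{smodel} fixes the model. In Section~\ref{suniax} we give the geometric form of the equations and list the solutions. The main theorem is stated in Section~\ref{smain} and reduced there to a local statement, which is proved in Sections~\ref{sframe} and~\ref{skey}.

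\section{Description of the model}\label{smodel}

\subsection{Order parameter and equilibrium configurations}

Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices, and let $\Omega\subset\R^3$ be open. The free energy of $Q\colon\Omega\to\mathcal S$ is
\[
\mathcal F(Q)=\int_\Omega\Big(\frac L2|\nabla Q|^2+f_b(Q)\Big)dx,\qquad f_b(Q)=\varphi(\tr Q^2,\tr Q^3),
\]
where $L>0$ and $\varphi$ is smooth. We need no sign or growth condition on $\varphi$. An \emph{equilibrium} is a smooth solution of
\begin{equation}\label{EL}
L\Delta Q=2(\partial_1\varphi)Q+3(\partial_2\varphi)\Big(Q^2-\frac{|Q|^2}{3}\I\Big).
\end{equation}
Locally bounded weak solutions are smooth, and they are analytic if $f_b$ is. We call $Q$ \emph{uniaxial} if at every point
\begin{equation}\label{ansatz}
Q=s\Big(n\otimes n-\frac13\I\Big),\qquad s\in\R,\quad n\in\mathbb S^2.
\end{equation}
Near a point where $Q\ne0$ the eigenvalue $2s/3$ is simple, so $s$ and $n$ can be chosen smooth. For uniaxial $Q$, equation \eqref{EL} reads
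\begin{equation}\label{ELu}
\Delta Q=\psi(s)\Big(n\otimes n-\frac13\I\Big),\qquad
\psi(s)=\frac3{2L}\,\frac d{ds}\,\varphi\Big(\frac{2s^2}3,\frac{2s^3}9\Big).
\end{equation}
We call $\psi$ the \emph{nonlinearity}.

\subsection{Equivalent configurations}

Let $\kappa\in\R\setminus\{0\}$, let $R\in O(3)$, and let $\Phi$ be a similarity of $\R^3$ of ratio $\mu$. We say that the configuration $\kappa R\,(Q\circ\Phi)R^{-1}$ is \emph{equivalent} to $Q$. If $Q$ solves \eqref{ELu}, then it solves the same equation with nonlinearity $\kappa\mu^2\psi(s/\kappa)$.

\begin{rem}
In particular $Q\mapsto RQR^{-1}$ preserves \eqref{EL}. Without boundary conditions, spherical symmetry must therefore be understood up to this transformation, as in \cite{hm,mw}.
\end{rem}

\section{Uniaxial equilibrium}\label{suniax}

\subsection{Geometric form of the equations}

Let $g_0$ be the Euclidean metric and $h$ the metric of the unit sphere $\mathbb S^2$. A submersion $n$ into $\mathbb S^2$ is \emph{horizontally conformal}, with \emph{dilation} $\lambda>0$, if $n^*h=\lambda^2g_0$ on the orthogonal complement of $\ker dn$. Its level curves are called \emph{fibres}.

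\begin{prop}\label{geom}
Let $s$ and $n$ be smooth, with $s\ne0$ and $dn\ne0$ everywhere. Then \eqref{ansatz} solves \eqref{ELu} if and only if $n$ is a horizontally conformal submersion, its fibres are geodesics of $g=s^4g_0$, and
\begin{equation}\label{scalar}
\Delta s=6\lambda^2s+\psi(s).
\end{equation}
\end{prop}

\begin{proof}
As in \cite[Proposition~3.1]{lamy}, we decompose \eqref{ELu} according to the splitting $\R^3=\R n\oplus n^\perp$. This gives the equivalent system
\begin{gather*}
\Delta s=3|\nabla n|^2s+\psi(s),\qquad \operatorname{div}(s^2\nabla n)=-s^2|\nabla n|^2n,\\
2\sum_i\partial_in\otimes\partial_in=|\nabla n|^2(\I-n\otimes n).
\end{gather*}
The third equation says that $n$ is a horizontally conformal submersion with $2\lambda^2=|\nabla n|^2$. The first is then \eqref{scalar}. The second says that $n$ is a harmonic map for $g$. By \cite{be}, a horizontally conformal submersion from a Riemannian three-manifold to a surface is harmonic exactly when its fibres are geodesics.
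\end{proof}

\subsection{Explicit solutions}

A configuration with \emph{constant director} solves \eqref{ELu} when $\Delta s=\psi(s)$. A \emph{hedgehog} is a solution of the form
\begin{equation}\label{hedgehog}
s=\sigma(|x-x_0|),\quad n=R\frac{x-x_0}{|x-x_0|},\qquad
\sigma''+\frac2r\sigma'-\frac6{r^2}\sigma=\psi(\sigma),
\end{equation}
with $x_0\in\R^3$, $R\in O(3)$ and $\sigma\not\equiv0$. Its dilation is $1/|x-x_0|$.

We now give four more families. We use cylindrical coordinates $(r,\vartheta,z)$ and the inverse stereographic projection
\[
y=\frac{(2x,\ |x|^2-1)}{1+|x|^2}\in\mathbb S^3,\qquad |dy|^2=\frac{4\,g_0}{(1+|x|^2)^2}.
\]

\medskip\noindent\textbf{(E1) Dipoles.}
Let $\psi(s)=\gamma s^5$ with $\gamma\in\R$, and let $\sigma\not\equiv0$ solve the differential equation in \eqref{hedgehog}. Set
\[
\Psi=\frac x{|x|^2}-\mathbf e_3,\qquad s=\frac{\sigma(|\Psi|)}{|x|},\qquad n=\frac\Psi{|\Psi|},\qquad \lambda=\frac1{|x|\,|x-\mathbf e_3|}.
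\]
This is the Kelvin transform of an off-centre hedgehog. It is a solution because \eqref{ELu} is now $\Delta Q=\frac94\gamma|Q|^4Q$, whose conformal invariance is classical.

\medskip\noindent\textbf{(E2) The Hopf solution.}
With $w_1=y_1+iy_2$ and $w_2=y_3+iy_4$, set
\begin{gather*}
s=(1+|x|^2)^{-1/2},\qquad n=\big(2w_1\bar w_2,\ |w_1|^2-|w_2|^2\big)\in\C\times\R,\\
\lambda=\frac4{1+|x|^2},\qquad\psi(s)=-99s^5.
\end{gather*}
Here $g$ is round, $n$ is the Hopf map, whose fibres are great circles, and $\Delta s=-3s^5$. So Proposition~\ref{geom} applies.

\medskip\noindent\textbf{(E3) Hyperbolic solutions.}
On $\{\pm(|x|^2-1)>0\}$, set
\begin{gather*}
s=\big||x|^2-1\big|^{-1/2},\qquad n=\Big(y_1,\ y_2,\ \sqrt{y_3^2+y_4^2}\Big),\\
\lambda=\frac2{1+|x|^2},\qquad\psi(s)=3s^5-\frac{24s^5}{(2s^2\pm1)^2}.
\end{gather*}
Indeed, writing $y_3+iy_4=n_3e^{i\phi}$, we have $|dy|^2=n^*h+n_3^2d\phi^2$ and
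\[
4g=\frac{|dy|^2}{y_4^2}=\frac{d\phi^2}{\sin^2\phi}+\frac{n^*h}{y_4^2}.
\]
So $n$ is horizontally conformal with geodesic fibres, and \eqref{scalar} follows from $\Delta s=3s^5$.

\medskip\noindent\textbf{(E4) Screw solutions.}
Let $q\in\R$ and $\alpha>0$. Let $\xi(r)$ be any primitive of $\sqrt{1+q^2/r^2}$, and put $z_q=z-q\vartheta$. Locally in $\{r>0\}$, set
\begin{gather*}
s=(r^2+q^2)^{-1/4},\qquad
n=\big(\sech(\alpha\xi)\,e^{i\alpha z_q},\ \tanh(\alpha\xi)\big)\in\C\times\R,\\
\lambda^2=\alpha^2\Big(1+\frac{q^2}{r^2}\Big)\sech^2(\alpha\xi),\qquad
\psi(s)=\frac14s^5-\frac54q^2s^9-6\lambda^2s.
\end{gather*}
In the last formula $\lambda$ is evaluated at $r=\sqrt{s^{-4}-q^2}$. The gradients of $\xi$ and $z_q$ are orthogonal and of equal length, so $n$ is horizontally conformal. The fibres are the orbits of $\partial_\vartheta+q\partial_z$. This is a unit Killing field of $g$, so they are geodesics. Finally $\Delta s=\frac14s^5-\frac54q^2s^9$.

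\medskip
The formulas for $\lambda$ show that none of (E1)--(E4) has constant director, or is a hedgehog, on any open set.

\begin{defn}
A nonlinearity $\psi$ is \emph{exceptional} if it agrees on some open interval with $\kappa\mu^2\psi_*(s/\kappa)$, where $\kappa\ne0$, $\mu>0$, and $\psi_*$ is the nonlinearity of one of the solutions (E1)--(E4), restricted to the values taken by its scalar order parameter.
\end{defn}

\section{In an arbitrary domain}\label{smain}

\begin{thm}\label{main}
Let $\varphi$ be smooth, let $\Omega\subset\R^3$ be open and connected, and let $Q$ be a uniaxial equilibrium in $\Omega$. Then one of the following holds.
\begin{itemize}
\item[(i)] There is $n_0\in\mathbb S^2$ such that $Q=s\,(n_0\otimes n_0-\frac13\I)$ throughout $\Omega$.
\item[(ii)] $Q$ is a hedgehog \eqref{hedgehog} throughout $\Omega\setminus\{x_0\}$.
\item[(iii)] Near each point of a dense open subset of $\Omega$, $Q$ is equivalent to a restriction of one of the solutions \textup{(E1)--(E4)}.
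\end{itemize}
For a given $\varphi$, case \textup{(iii)} occurs for some $\Omega$ and $Q$ if and only if $\psi$ is exceptional.
\end{thm}

\begin{rem}
No solution of type (ii) or (iii) is invariant in a direction. So the theorem contains the one- and two-dimensional result \cite[Theorem~4.1]{lamy}.
\end{rem}

We draw two consequences before giving the proof.

\begin{cor}\label{coranalytic}
Let $f_b$ be real analytic on $\mathcal S$. Then $\psi$ is exceptional if and only if
\begin{equation}\label{list}
\psi(s)=\gamma s^5\ \ (\gamma\in\R)\qquad\text{or}\qquad
\psi(s)=\gamma s^5\Big(1-\frac8{(1+\beta s^2)^2}\Big)\ \ (\beta,\gamma>0).
\end{equation}
In all other cases, an equilibrium in a connected open set is of type \textup{(i)}, or of type \textup{(ii)}, or has three distinct eigenvalues outside a relatively closed null set. This applies to every non zero potential
\[
f_b=a_2\tr Q^2+a_3\tr Q^3+a_4(\tr Q^2)^2,
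\]
also after the addition of any polynomial terms of higher degree.
\end{cor}

\begin{proof}
The function $\psi$ is analytic on $\R$. Families (E1) and (E2) give the first formula in \eqref{list}, and (E3) with the sign $+$ gives the second. The other nonlinearities are analytic on their intervals of definition but have no analytic extension to $\R$. For (E3) with the sign $-$, the extension has a pole. For (E4), the term $\lambda^2s$ is positive and vanishes to infinite order as $s\to0^+$.

As observed in \cite{mz}, the function $|Q|^6-6(\tr Q^3)^2$ is analytic and vanishes exactly where $Q$ has the form \eqref{ansatz}. So either its zero set is null, or Theorem~\ref{main} applies. Finally, the functions \eqref{list} are $O(s^5)$ at $0$, which fails if $(a_2,a_3,a_4)\ne0$.
\end{proof}

\begin{rem}
The functions \eqref{list} are odd, so they do arise from analytic potentials depending only on $|Q|^2$. These potentials are coercive when $\gamma>0$.
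\end{rem}

\begin{cor}\label{coranchoring}
Assume that $\psi$ is not exceptional. Let $\Omega$ be bounded, connected and of class $C^2$, with outer normal $\nu$. Let $Q\in C(\overline\Omega;\mathcal S)$ be a uniaxial equilibrium with $Q=s_b(\nu\otimes\nu-\frac13\I)$ on $\partial\Omega$, where the function $s_b$ has no zero. Then $\Omega$ is a ball or a concentric spherical shell, and $Q$ is a hedgehog with the same centre and with $R=\I$.
\end{cor}

\begin{proof}
Since $\nu$ takes all directions, case (i) is impossible. So (ii) holds, say with $x_0=0$, and $\nu=\pm Rx/|x|$ on $\partial\Omega\setminus\{0\}$. The continuity of $\nu$ excludes $0\in\partial\Omega$. Let $x_1$ maximize $|x|$ on $\partial\Omega$. Replacing $R$ by $-R$ if necessary, we have $Rx_1=x_1$ and $\nu=Rx/|x|$ near $x_1$. The shape operator $d\nu=R/|x_1|$ on $x_1^\perp$ is symmetric and positive, so $R=\I$. Hence $|x|$ is locally constant on $\partial\Omega$, and the conclusion follows.
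\end{proof}

The substance of Theorem~\ref{main} is the following local statement.

\begin{prop}\label{local}
Let $Q$ be a uniaxial equilibrium in a non empty open set where $s\ne0$ and $dn\ne0$. Then, in some ball, $Q$ is a hedgehog or is equivalent to a restriction of one of \textup{(E1)--(E4)}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The difference $Y$ of two equilibria satisfies $|\Delta Y|\le C|Y|$ locally. By unique continuation \cite{aronszajn}, two equilibria in a connected open set coincide if they coincide in a ball.

Suppose that $Q$ has constant director $n_0$ in a ball, where it may vanish identically. For every rotation $R$ about $n_0$, the equilibria $Q$ and $RQR^{-1}$ agree in that ball, hence in $\Omega$. This gives (i).

Suppose that $Q$ is a hedgehog in a ball. Extend $\sigma$ to its maximal interval of existence $I\subset(0,\infty)$, and let $\Sigma=\{|x-x_0|\in I\}$. Then \eqref{hedgehog} holds in the component $\Omega'$ of $\Omega\cap\Sigma$ which contains the ball. Assume that $\Omega'$ has a boundary point $x\in\Omega\setminus\{x_0\}$. Then $|x-x_0|$ is an endpoint of $I$. A small ball about $x$ meets $\Sigma$ in a connected set, which must lie in $\Omega'$. So $\sigma$ is bounded near this endpoint. By the differential equation $\sigma'$ is bounded too, which contradicts maximality. As $\Omega\setminus\{x_0\}$ is connected, (ii) holds.

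If neither situation occurs, then the open set where $s\ne0$ and $dn\ne0$ is dense. Applying Proposition~\ref{local} to each of its open subsets gives (iii).

In (E1)--(E4) the function $s$ is not constant on any open set, by \eqref{scalar}. So (iii) forces $\psi$ to be exceptional. Conversely, let $\psi$ be exceptional on an interval. The corresponding solution, restricted to a ball where $s$ takes its values in that interval, is an equilibrium of type (iii).
\end{proof}

\section{In a frame adapted to the fibres}\label{sframe}

We turn to Proposition~\ref{local}. We work in a ball, which we shrink whenever convenient. From now on $\nabla$ is the Levi-Civita connection of $g=s^4g_0$, norms refer to $g$, and Euclidean objects carry a subscript $0$. Tensors are extended complex multilinearly.

\subsection{Structure equations}

Set $v=s^2$ and $\Lambda=\lambda^2/v^2>0$. Let $S=\mathrm{Ric}-\frac14\mathrm{Scal}\;g$ be the Schouten tensor of $g$, and let $J=\tr_g S=-2s^{-5}\Delta_0s$. Equation \eqref{scalar} becomes
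\begin{equation}\label{Theta}
12\Lambda+J=\Theta(v),\qquad\text{where }\Theta(s^2)=-2\psi(s)/s^5.
\end{equation}
The function $\Theta$ is smooth, since $s$ has a fixed sign. A dot will denote $d/dv$.

Let $U$ be a unit field tangent to the fibres, with dual form $U^\flat$. Complete it to an orthonormal frame $(U,E_1,E_2)$ and put $m=(E_1+iE_2)/\sqrt2$. We have $\nabla_UU=0$, and the tensor $n^*h=\Lambda(g-U^\flat\otimes U^\flat)$ is invariant under the flow of $U$. Hence the symmetric part of $\nabla U$ on $U^\perp$ is $-\frac12U(\log\Lambda)$ times the identity. So there is a complex function $\rho$ such that
\begin{equation}\label{rho}
\nabla_mU=-\bar\rho\,m,\qquad U\Lambda=\theta\Lambda,\qquad\text{where }\theta=\rho+\bar\rho.
\end{equation}
We also set $\tau=\rho-\bar\rho$. The form $U^\flat$ is closed exactly when $\tau=0$. With $\varpi(X)=g(\nabla_Xm,\bar m)$, we have
\begin{equation}\label{conn}
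\nabla_Um=\varpi(U)m,\qquad\nabla_mm=\varpi(m)m,\qquad\nabla_{\bar m}m=\varpi(\bar m)m+\rho U.
\end{equation}

A quantity $f$ has \emph{weight} $w$ if it is multiplied by $e^{iw\phi}$ when $m$ is replaced by $e^{i\phi}m$. For such $f$ we define $Df$, $\delta f$ and $\bd f$ as $Xf-w\varpi(X)f$, with $X=U$, $m$ and $\bar m$ respectively. They have weights $w$, $w+1$ and $w-1$. These operators obey the Leibniz rule, and conjugation exchanges $\delta$ and $\bd$. We put
\[
a=S(U,U),\quad b=S(m,\bar m),\quad p=S(U,m),\quad V=Dv,\quad M=|\delta v|^2.
\]
Then $p$ has weight $1$, while $\rho$ and the real functions $a,b,V,M$ have weight $0$. Moreover $J=a+2b$ and $|dv|^2=V^2+2M$.

The next lemma consists of standard identities adapted to our situation (compare \cite{aazami,bw,nt}). We derive them in order to fix the signs.

\begin{lem}
We have $S(m,m)=0$. On quantities of weight $w$,
\begin{equation}\label{comm}
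[D,\delta]=\bar\rho\,\delta+wp,\qquad[\delta,\bd]=-\tau D-w(2b+|\rho|^2).
\end{equation}
Furthermore,
\begin{align}
&D\rho=\rho^2+a+b,\qquad\delta\rho=p,\label{ric}\\
&\delta p=0,\quad\delta b=(\bar\rho-2\rho)p,\quad\delta a=Dp-2\bar\rho p,\quad\bd p=Db+\rho(a-b),\label{cod}\\
&\delta\delta v=0,\qquad D\delta v=-vp,\qquad\delta V=-vp-\bar\rho\,\delta v,\label{hess1}\\
&DV=-av+\frac{|dv|^2}{2v},\qquad\bd\delta v=\rho V-bv+\frac{|dv|^2}{2v},\label{hess2}\\
&\bd\delta\log\Lambda=2b+\rho^2-\tau^2-\Lambda.\label{liou}
\end{align}
\end{lem}

\begin{proof}
In dimension three the curvature tensor is
\begin{align*}
g(\mathrm{Rm}(X,Y)Z,W)={}&S(X,W)g(Y,Z)+g(X,W)S(Y,Z)\\&-S(X,Z)g(Y,W)-g(X,Z)S(Y,W).
\end{align*}
On the other hand, \eqref{rho} and \eqref{conn} give
\[
\mathrm{Rm}(U,m)U=(\bar\rho^2-D\bar\rho)m,\qquad g(\mathrm{Rm}(m,\bar m)U,m)=-\delta\rho.
\]
Comparison yields $S(m,m)=0$ and \eqref{ric}. In the same way,
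\begin{gather*}
d\varpi(U,m)=g(\mathrm{Rm}(U,m)m,\bar m)=-p,\\
d\varpi(m,\bar m)=g(\mathrm{Rm}(m,\bar m)m,\bar m)+|\rho|^2=2b+|\rho|^2.
\end{gather*}
Together with $[X,Y]=\nabla_XY-\nabla_YX$, this gives \eqref{comm}.

Since $g$ is conformally flat, $(\nabla_XS)(Y,Z)=(\nabla_YS)(X,Z)$. The identities \eqref{cod} are the cases $(X,Y,Z)=(m,U,m)$, $(m,\bar m,m)$, $(m,U,U)$ and $(\bar m,U,m)$. Since $v^{-2}g$ is flat, the conformal transformation law of $S$ gives
\begin{equation}\label{hess}
\nabla^2v=-vS+\frac{|dv|^2}{2v}\,g,
\end{equation}
whose components are \eqref{hess1} and \eqref{hess2}.

Finally, let $\zeta$ be a stereographic coordinate of $n$. After conjugating it if necessary, we have $D\zeta=\delta\zeta=0$. With $\eta=\bd\zeta$ we have $\Lambda=2|\eta|^2/(1+|\zeta|^2)^2$. By \eqref{comm},
\[
\delta\eta=0,\qquad D\eta=\rho\eta,\qquad\bd\delta\bar\eta=(\tau\bar\rho+2b+|\rho|^2)\bar\eta=(2b+\rho^2-\tau^2)\bar\eta.
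\]
Applying $\bd$ to $\delta\log\Lambda=\delta\bar\eta/\bar\eta-2\zeta\bar\eta/(1+|\zeta|^2)$ gives \eqref{liou}.
\end{proof}

\begin{rem}\label{cc}
Put $u=1/v$. The transformation law also reads $S=u^{-1}\nabla_0^2u-\frac12u^{-2}|du|_0^2\,g_0$. If $S=bg$, then $\nabla_0^2u$ is a multiple of $g_0$. Hence $u$ is the sum of $A|x|^2$ and an affine function, for some constant $A$, and $|du|_0^2=4Au-2b$.
\end{rem}

\subsection{Division into cases}

We choose the ball so that each of $p$, $\tau$, $\rho$, $V$, $\delta v$, $\delta\Lambda$ and $d\Lambda$ vanishes either identically or nowhere. The following lemmas describe $Q$ up to equivalence, in a smaller ball.

\begin{lem}\label{key}
If $p\ne0$, then $\delta v\ne0$ and $V=0$.
\end{lem}

\begin{lem}\label{lscrew}
If $\delta v\ne0$ and $V=0$, then $Q$ is of type \textup{(E4)}.
\end{lem}

\begin{lem}\label{lhopf}
If $p=0$ and $\tau\ne0$, then $Q$ is of type \textup{(E2)}.
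\end{lem}

\begin{lem}\label{ldipole}
If $p=\tau=\delta\Lambda=0$, then $Q$ is a hedgehog or is of type \textup{(E1)}.
\end{lem}

\begin{lem}\label{lhyp}
If $p=\tau=0$ and $\delta\Lambda\ne0$, then $Q$ is of type \textup{(E3)} or \textup{(E4)}.
\end{lem}

These lemmas cover all cases, so they prove Proposition~\ref{local}. The main difficulty lies in Lemma~\ref{key}, which we prove in Section~\ref{skey}.

\begin{proof}[Proof of Lemma~\ref{lscrew}]
We first show that $\theta=0$. Let $\chi=\delta v/v\ne0$. By \eqref{hess1},
\[
p=-\bar\rho\chi,\qquad\delta\chi=-\chi^2,\qquad D\chi=-p.
\]
So $\delta p=0$ gives $\delta\bar\rho=-p$, that is, $\delta\theta=0$. If $\tau=0$, then $p=\delta\rho=\delta\bar\rho=-p$, whence $p=0$ and $\rho=0$.

If $\tau\ne0$, then $\delta\theta=\bd\theta=0$ and \eqref{comm} give $D\theta=0$, that is,
\begin{equation}\label{Dtheta}
\tfrac12(\rho^2+\bar\rho^2)+a+b=0.
\end{equation}
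Differentiating $p=-\bar\rho\chi$ gives $Dp=2\bar\rho p-(a+b)\chi$, so $\delta a=-(a+b)\chi$. Applying $\delta$ to \eqref{Dtheta} now yields $(|\rho|^2-a-b)\chi=0$. Thus \eqref{Dtheta} reads $\theta^2=0$.

Since $\theta=0$, the field $U$ is Killing for $g$. As $Uv=0$, it is Killing for $g_0$ as well. Its Euclidean length $1/v$ is not constant, so it is not a translation. Up to equivalence, $U=\partial_\vartheta+q\partial_z$ and $s=(r^2+q^2)^{-1/4}$. By \eqref{scalar}, $\lambda$ depends only on $r$. Away from the axis we therefore have, in the notation of (E4),
\[
n^*h=\mu(\xi)^2(d\xi^2+dz_q^2).
\]
This metric has curvature $1$, so $(\log\mu)''=-\mu^2$. Hence $\mu=\alpha\sech(\alpha\xi)$ for some $\alpha>0$ and a suitable choice of the primitive $\xi$. So $n$ differs from the director of (E4) by a local isometry of $\mathbb S^2$, that is, by an element of $O(3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lhopf}]
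By \eqref{cod}, $\delta a=\delta b=0$. Since $\tau\ne0$, \eqref{comm} shows that $a$ and $b$ are constant. The last identity in \eqref{cod} then gives $a=b$. Thus $S=bg$, and $\log\Lambda=F(v)$ by \eqref{Theta}.

\smallskip\textit{Step 1: $\Lambda$ is constant.}
Suppose that $d\Lambda\ne0$. Then $\dot F\ne0$ and $dv\ne0$, so $\delta v\ne0$ by \eqref{comm}. Since $\delta V=-\bar\rho\,\delta v$ and $\rho$ is not real, $V$ is not a function of $v$ on any open set.

By \eqref{hess}, $\nabla^2v=Ng$ with $N=-bv+|dv|^2/(2v)$. Hence $d|dv|^2=2N\,dv$. So $|dv|^2$ and $N$ are functions of $v$, and $\dot N=-2b$. We have $\theta=\dot FV$. The equation for $D\theta$ given by \eqref{ric}, and equation \eqref{liou}, become
\begin{align}
\ddot FV^2+\dot FN&=4b+\tfrac12\theta^2+\tfrac12\tau^2,\label{H1}\\
\ddot FM+\dot FN&=2b-\tfrac14\theta^2-\tfrac34\tau^2-\Lambda.\notag
\end{align}
Eliminating $\tau^2$ and using $2M=|dv|^2-V^2$, we find
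\[
\big(\ddot F-\tfrac12\dot F^2\big)V^2=8b-\Lambda-\tfrac52\dot FN-\tfrac12\ddot F|dv|^2.
\]
The right-hand side is a function of $v$, so $\ddot F=\frac12\dot F^2$. Then \eqref{H1} gives $\tau^2=2\dot FN-8b$, and differentiation gives $D(\tau^2)=\frac12\theta\tau^2$. But $D\tau=\theta\tau$ by \eqref{ric}. Hence $\theta=0$ and $V=0$, which is a contradiction.

\smallskip\textit{Step 2: identification.}
By \eqref{rho} we now have $\theta=0$, so $U$ is a unit Killing field and $\rho$ is imaginary. The real part of the first equation in \eqref{ric} gives $2b=|\rho|^2>0$. By Remark~\ref{cc} we may assume that $s=(1+|x|^2)^{-1/2}$, so that $4g=|dy|^2$.

A Killing field of constant length on an open subset of $\mathbb S^3$ is given by a multiple of an orthogonal complex structure of $\R^4$. All such structures are conjugate under the stabilizer $O(3)$ of $\mathbf e_4$. So we may assume that $n$ has the same fibres as the Hopf map. Both maps have constant dilation for $g$. They therefore differ by a local homothety of $\mathbb S^2$, which must be an isometry.
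\end{proof}

In the next two proofs $p=\tau=0$. Then $U^\flat=dr$ for some function $r$, the pair $(r,n)$ is a coordinate system, and
\begin{equation}\label{split}
g=dr^2+\Lambda^{-1}n^*h.
\end{equation}
A real function annihilated by $\delta$ depends only on $r$. This applies to $\rho$, $a$, $b$ and $J$. In particular \eqref{Theta} gives $12\,\delta\Lambda=\dot\Theta\,\delta v$.

\begin{proof}[Proof of Lemma~\ref{ldipole}]
Here $\Lambda=\Lambda(r)$. Suppose first that $\delta v=0$. Then $g_0=dt^2+f(t)^2n^*h$, where $dt=dr/v$. Flatness forces $|df/dt|=1$, so $x\mapsto fn$ is a local Euclidean isometry. Thus $fn=R(x-x_0)$, and $s$ is a function of $|x-x_0|$. So $Q$ is a hedgehog.

Suppose now that $\delta v\ne0$. Then $\dot\Theta=0$, so $\psi(s)=\gamma s^5$ on the range of $s$. Put $dt=\sqrt\Lambda\,dr$ and $\Psi=e^tn$. By \eqref{split}, $\Psi^*g_0=e^{2t}\Lambda s^4g_0$. By Liouville's theorem $\Psi$ is a M\"obius transformation. If $|\Psi'|$ denotes its conformal factor, then $s\,|\Psi'|^{-1/2}$ is a function of $|\Psi|$.

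Since $\delta v\ne0$, the factor $|\Psi'|$ is not a function of $|\Psi|$. This excludes $\Psi(\infty)=\infty$ and $\Psi(\infty)=0$. Up to a similarity in $x$ and a linear similarity in the target, we thus have $\Psi=x/|x|^2-\mathbf e_3$. Hence $s$ and $n$ have the form (E1), and Kelvin invariance gives the equation for $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lhyp}]
Here $\dot\Theta\ne0$ and $\delta v\ne0$, so $r$ and $v$ are independent variables. By Lemma~\ref{lscrew} we may assume that $V\ne0$.

\smallskip\textit{Step 1: the form of $\Lambda$.}
By \eqref{hess1}, $V+\rho v$ depends only on $r$. The equation $D\Lambda=2\rho\Lambda$ reads
\begin{equation}\label{Y1}
\dot\Theta V-DJ=2\rho(\Theta-J).
\end{equation}
If $\rho=0$, then $a+b=0$ and $Db=0$ by \eqref{ric} and \eqref{cod}. So $DJ=0$, which contradicts \eqref{Y1}. Hence $\rho\ne0$.

Differentiating \eqref{Y1} in $v$ gives $\ddot\Theta V=3\rho\dot\Theta$. So $v+V/\rho$ is both a function of $v$ and a function of $r$, and is therefore a constant $v_0$. With $t=v-v_0\ne0$ we obtain $\ddot\Theta/\dot\Theta=-3/t$, and
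\begin{equation}\label{Y2}
Dt=V=-\rho t,\qquad\Lambda=\frac\alpha{t^2}+\beta(r).
\end{equation}
Here $\alpha\ne0$ is a constant, and $12\beta+J$ is constant.

\smallskip\textit{Step 2: $g$ has constant negative curvature.}
Let $K=2b+\rho^2$, a function of $r$. By \eqref{hess1} and \eqref{hess2},
\[
\delta M=(\bd\delta v)\,\delta v,\qquad\bd\delta v=\frac{2M+\rho^2v_0^2}{2v}-\frac{Kv}2.
\]
It follows that $\delta$ annihilates $(2M+\rho^2v_0^2)/v+Kv$. Hence, for some function $\mu(r)$,
\begin{equation}\label{Y3}
2M=-\rho^2v_0^2+\mu v-Kv^2,\qquad\bd\delta v=\partial_vM.
\end{equation}
Equation \eqref{liou} becomes $\partial_v(M\partial_v\log\Lambda)=K-\Lambda$. Integrating with the help of \eqref{Y2}, we find a function $\gamma(r)$ such that
\[
-2\alpha M=(\alpha+\beta t^2)\big(\alpha+\gamma t+(K-\beta)t^2\big).
\]
For fixed $r$ the left-hand side is a polynomial in $t$ of degree at most two. If $\beta(r)\ne0$, the last factor must equal $\alpha$. Then $-2M=t^2\Lambda>0$, which is absurd. Hence $\beta=0$, $\alpha>0$, $J$ is constant, and
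\begin{equation}\label{Y4}
2M=-\alpha-\gamma t-Kt^2.
\end{equation}

Comparing the polynomials \eqref{Y3} and \eqref{Y4} at $v=0$ gives
\begin{equation}\label{Y5}
\gamma v_0=\alpha+2bv_0^2.
\end{equation}
In particular $v_0\ne0$. By \eqref{hess1} we have $DM=0$, so \eqref{Y4} gives $D\gamma=\rho\gamma$. By \eqref{cod} we have $Db=-\rho(a-b)$. Applying $D$ to \eqref{Y5} thus yields $\gamma=-2v_0(a-b)$, and \eqref{Y5} becomes $\alpha=-2av_0^2$. So $a$ is a negative constant. Since $J$ is constant, so is $b$. Then $Db=0$ gives $a=b$ and $\gamma=0$.

\smallskip\textit{Step 3: identification.}
By \eqref{Y2} and \eqref{Y4}, $|dv|^2=4bv_0v-2bv^2$. For $u=1/v$ this means $|du|_0^2=4bv_0u-2b$. Remark~\ref{cc} gives
\[
u=A(|x-x_0|^2-r_0^2),\qquad A=bv_0,\qquad 4A^2r_0^2=-2b.
\]
Up to equivalence we may assume that $s=\big||x|^2-1\big|^{-1/2}$. Then $A=\pm1$, $b=-2$, $v_0=-A/2$ and $\alpha=1$. Hence
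\[
\lambda^2=\frac1{(1-v_0u)^2}=\frac4{(1+|x|^2)^2},\qquad\Lambda g=|dy|^2,\qquad\Lambda=4y_4^2.
\]

Choose $f(r)>0$ with $Df=-\rho f$, and set $d\phi=dr/f$. By \eqref{split} we have $|dy|^2=\Lambda f^2d\phi^2+n^*h$, and $D(\Lambda f^2)=0$. So $X=fU$ is a Killing field of $\mathbb S^3$, orthogonal to the level sets of $r$. For a Killing field of $\mathbb S^3$, the integrability condition $X^\flat\wedge dX^\flat=0$ says that its skew matrix has zero Pfaffian. So $X$ generates the rotations of one plane $\Pi\subset\R^4$, and $r$ is a function of the polar angle in $\Pi$.

Write $y=y_\Pi+y_\perp$ according to $\R^4=\Pi\oplus\Pi^\perp$. The $g$-length $f(r)$ of $X$ is a constant multiple of $|y_\Pi|/|y_4|$. Thus, on an open cone of $\R^4$, the linear form $y_4$ depends only on $y_\Pi$. This means that $\mathbf e_4\in\Pi$. After a rotation of $\R^3$, $\Pi$ is spanned by $\mathbf e_3$ and $\mathbf e_4$. Now $n$ and the director of (E3) are Riemannian submersions for $|dy|^2$ with the same fibres. They differ by an element of $O(3)$.
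\end{proof}

\section{Along the null direction}\label{skey}

It remains to prove Lemma~\ref{key}. The idea is to treat the structure equations as ordinary differential equations in the complex direction $m$. Their constants of integration are functions annihilated by $\delta$. Since $\Theta$ is a function of $v$ alone, several of these must be true constants, and this leads to a contradiction. We work with formal Taylor series, so no analyticity is needed.

\begin{proof}[Proof of Lemma~\ref{key}]
Let $p\ne0$. The identity $D\delta v=-vp$ shows that $\delta v\ne0$. Suppose, for a contradiction, that $V\ne0$.

Fix a point $x_*$ of the ball. Let $\mathcal M$ be the field of fractions of the ring $\C[[x-x_*]]$ of formal power series in three real variables. We replace each smooth function by its Taylor series at $x_*$. Complex conjugation acts on $\mathcal M$, and smooth complex vector fields act as derivations. On functions of weight zero we use $D$ and the two vector fields
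\[
f'=\frac{\delta f}p,\qquad Zf=p\,\bd f.
\]
These three fields form a frame, so an element of $\mathcal M$ annihilated by all of them lies in $\C$.

Let $\mathcal K=\{f\in\mathcal M:f'=0\}$, a subfield. By \eqref{ric}, $\rho'=1$. So $\rho$ is transcendental over $\mathcal K$, and an element whose $(i+1)$-th derivative vanishes is a polynomial in $\rho$ over $\mathcal K$, of degree at most $i$.

\medskip\textit{Step 1: integration of the structure equations.}
Introduce the functions of weight zero
\[
B=b+\tfrac12\rho^2,\qquad k=J+\tfrac32\rho^2,\qquad j=\frac{Dp}p,\qquad W=\bd p,\qquad P=|p|^2.
\]
Applying the first commutator in \eqref{comm} to $p$ gives $\delta Dp=-p^2$, so $j'=-1$. From \eqref{ric} and \eqref{cod} we get
\begin{equation}\label{K1}
\begin{gathered}
B'=-\tau,\qquad J'=j-4\rho,\qquad k'=j-\rho,\qquad k''=-2,\\
D\rho=k-B,\qquad a-b=k-3B.
\end{gathered}
\end{equation}
In particular $\bar\rho=\rho+B'$, and $k$ is a quadratic polynomial in $\rho$ over $\mathcal K$ with leading term $-\rho^2$. In weight zero the commutators \eqref{comm} read
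\begin{equation}\label{K2}
(Df)'=D(f')+(j-\bar\rho)f',\qquad(Zf)'=Z(f')+Wf'+B'Df.
\end{equation}
Hence $D$ and $T:=Z-BD$ map $\mathcal K$ into itself.

Applying the second commutator in \eqref{comm} to $p$ gives
\[
W'=B'j-2B-\rho B'=(k'B)'.
\]
By the last identity in \eqref{cod}, and because $Db$ is real,
\[
P'=\overline W=W+B'(k-3B),\qquad DB=W+2\rho B.
\]
By \eqref{K2}, $(Z\rho)'=W+B'(k-B)=(P+B^2)'$. So there are $e_0,e_1,e_2\in\mathcal K$ such that
\begin{equation}\label{K3}
\begin{aligned}
W&=k'B+e_0,&\qquad P&=kB-\tfrac32B^2+e_0\rho+e_1,\\
DB&=(j+\rho)B+e_0,&Z\rho&=P+B^2+e_2.
\end{aligned}
\end{equation}
Finally, $v''=0$ by \eqref{hess1}, and $v'\ne0$. Therefore
\begin{equation}\label{K4}
\rho=cv+\rho_0,\qquad c,\rho_0\in\mathcal K,\quad c\ne0.
\end{equation}

\medskip\textit{Step 2: $B$ and $\Lambda$ are algebraic over $\mathcal K(v)=\mathcal K(\rho)$.}
The conjugates of \eqref{ric} and \eqref{cod} give $Z\bar\rho=P$ and $Zb=(\rho-2\bar\rho)P$. With \eqref{K3} we obtain
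\[
Z(B')=-(B^2+e_2),\qquad ZB=-2B'P+\rho(B^2+e_2).
\]
Insert these, and $DB=W+2\rho B$, into the second identity \eqref{K2} with $f=B$. The result is
\[
(B'P)'+B'W-B^2=e_2.
\]
By \eqref{K3} and $k''=-2$, the left-hand side is the second derivative of $-\frac12B^3+\frac12kB^2+(e_0\rho+e_1)B$. Thus, for some $e_3,e_4\in\mathcal K$,
\begin{equation}\label{cubic}
B^3-kB^2-2(e_0\rho+e_1)B+e_2\rho^2+e_3\rho+e_4=0.
\end{equation}

Let $\mathcal A\subset\mathcal M$ be the field of elements algebraic over $\mathcal K(v)$. It contains $B$, by \eqref{cubic}. Our three derivations map $\mathcal K$ and $\rho$ into $\mathcal A$, so they preserve $\mathcal A$. In particular $J$, $\theta$, $W$ and $V$ lie in $\mathcal A$.

With $\ell=\Lambda'/\Lambda$, equation \eqref{liou} reads
\begin{equation}\label{K5}
\Lambda=2B-B'^2-W\ell-Z\ell.
\end{equation}
We now use the assumption $V\ne0$. By \eqref{Theta} and \eqref{rho},
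\[
\dot\Theta=\frac{12\theta\Lambda+DJ}V\in\mathcal A+\mathcal A\Lambda.
\]
Differentiating \eqref{Theta}, we see that $\Lambda'$ and $Z\Lambda$ also belong to $\mathcal A+\mathcal A\Lambda$. So the right-hand side of \eqref{K5} lies in $\mathcal A+\mathcal A\Lambda^{-1}+\mathcal A\Lambda^{-2}$, and $\Lambda$ is a root of a monic cubic over $\mathcal A$. Hence $\Lambda\in\mathcal A$, and also $\Theta=12\Lambda+J\in\mathcal A$.

\medskip\textit{Step 3: expansions at infinity.}
Let $\mathcal K^{\rm alg}$ be an algebraic closure of $\mathcal K$. By the Newton-Puiseux theorem, the field
\[
\mathcal P=\bigcup_{N\ge1}\mathcal K^{\rm alg}((v^{-1/N}))
\]
is algebraically closed. Fix an embedding of $\mathcal A$ into $\mathcal P$ over $\mathcal K(v)$. Each $f\in\mathcal A$ then has a formal expansion $\sum f_\alpha v^\alpha$ in decreasing rational powers. We write $f=O(v^\alpha)$ if all its exponents are at most $\alpha$, and $f=o(v^\alpha)$ if they are all smaller than $\alpha$. The sign $\sim$ means equality of leading terms.

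The derivations $D$ and $T$ of $\mathcal K$ extend uniquely to $\mathcal K^{\rm alg}$. For $f\in\mathcal A$ and $X\in\{D,T\}$,
\begin{equation}\label{K6}
f'=\frac1c\sum\alpha f_\alpha v^{\alpha-1},\qquad Xf=\sum(Xf_\alpha)v^\alpha+cf'\,Xv.
\end{equation}
Indeed, in each identity the two sides are derivations from $\mathcal A$ to $\mathcal P$ which agree on $\mathcal K$ and on $v$. In characteristic zero they then agree on every algebraic extension of $\mathcal K(v)$.

We record three facts. First, $cXv=X\rho+O(v)$ by \eqref{K4}. So if $f=O(v^\alpha)$, then
\begin{equation}\label{K7}
Df=f'D\rho+O(v^\alpha),\qquad Zf=f'Z\rho+O(v^\alpha)+B\cdot O(v^\alpha).
\end{equation}
Second, the chain rule gives $X\Theta=c\Theta'Xv$. By \eqref{K6}, $D$ and $T$ annihilate every coefficient of $\Theta$. Therefore
\begin{equation}\label{K8}
\text{every coefficient of $\Theta$ which lies in $\mathcal K$ lies in $\C$.}
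\end{equation}
Third, suppose that $B$ has a positive leading exponent. Then every term of \eqref{cubic} after the first two is of lower order than $kB^2$, so $B\sim k$. Thus
\[
\text{either}\quad B\sim-\rho^2\qquad\text{or}\quad B=O(1).
\]

\medskip\textit{Step 4: $c$ is a complex number.}
Let $\gamma$ be the leading exponent of $\Lambda$. Then $\ell=\gamma/\rho+o(v^{-1})$ and $\ell'=-\gamma/\rho^2+o(v^{-2})$.

If $B\sim-\rho^2$, then \eqref{K3} gives
\begin{equation}\label{K9}
W\sim2\rho^3,\qquad P\sim-\tfrac12\rho^4,\qquad Z\rho\sim\tfrac12\rho^4.
\end{equation}
By \eqref{K5} and \eqref{K7},
\[
\Lambda=\big(-2-4-2\gamma+\tfrac12\gamma\big)\rho^2+o(v^2).
\]
So either $\Lambda=o(v^2)$, or $\gamma=2$ and $\Lambda\sim-9\rho^2$.

If $B=O(1)$, then $W=O(v)$ and $Z\rho=O(v^2)$. The same equations give $\Lambda=O(1)$.

Since $J\sim-\frac52\rho^2$, the coefficient of $v^2$ in $\Theta=12\Lambda+J$ is in all cases $-\frac52c^2$ or $-\frac{221}2c^2$. By \eqref{K8}, $c\in\C$. Now $p=c\,\delta v$, so \eqref{hess1} gives $Dp=-cvp$. With \eqref{K1} and \eqref{K3} we obtain
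\begin{equation}\label{K10}
j=-cv,\qquad DB=\rho_0B+e_0,\qquad J=-\tfrac52c^2v^2-4c\rho_0v+e_5,
\end{equation}
for some $e_5\in\mathcal K$.

\medskip\textit{Step 5: the case $B\sim-\rho^2$ is impossible.}
From $\bar p=\bar c\,\bd v$ we get $Zv=P/\bar c$. Also $Z\rho_0=T\rho_0+BD\rho_0=O(v^2)$. Hence
\[
P+B^2+e_2=Z\rho=\frac c{\bar c}\,P+O(v^2).
\]
The leading terms \eqref{K9} force $\bar c=-c$. Then $2P+B^2=O(v^2)$, which by \eqref{K3} means $B(k-B)=O(v^2)$. So $D\rho=k-B=O(1)$, and $V=O(1)$ by \eqref{K4}.

The leading coefficient $-c^2$ of $B$ lies in $\C$, so \eqref{K6} now gives $DB=o(v^2)$. By \eqref{K10}, $\rho_0=0$. Thus $\rho=cv$ is purely imaginary. In the equation
\[
cV=D\rho=\rho^2+a+b
\]
the left-hand side is imaginary and the right-hand side is real. So $V=0$, a contradiction.

\medskip\textit{Step 6: the case $B=O(1)$ is impossible.}
Here $\Theta=J+O(1)$, so $\rho_0\in\C$ by \eqref{K8} and \eqref{K10}. The polynomial $\tau=(c-\bar c)v+\rho_0-\bar\rho_0$ equals $-B'=o(1)$, so it vanishes. Hence $c$, $\rho_0$, $\rho$ and $B$ are real, and
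\[
B'=0,\qquad W=P',\qquad Z\rho=Z\bar\rho=P.
\]
Since $D\rho\sim-\rho^2$, the equation $D\Lambda=2\rho\Lambda$ and \eqref{K7} give $\gamma=-2$. In particular $\ell\ne0$ and $\ell'\ne0$. Moreover $\Theta=J+o(1)$, so $e_5\in\C$ by \eqref{K8}.

Let $\mathcal N=\{f\in\mathcal M:df\wedge d\rho=0\}$. For $f\in\mathcal N$ we have $df=f'd\rho$, so $\mathcal N$ is a subfield stable under $f\mapsto f'$. It contains $v$, $J$ and $\Theta$, hence also $k$, $\Lambda$ and $\ell$. The equation $D\Lambda=2\rho\Lambda$ becomes
\begin{equation}\label{K11}
\ell\,D\rho=2\rho.
\end{equation}
Thus $B=k-D\rho\in\mathcal N$. As $B'=0$, it follows that $B$ is a real number. The identity $DB=W+2\rho B$ and equation \eqref{K5} now read
\begin{equation}\label{K12}
P'=-2B\rho,\qquad\Lambda=2B-(P\ell)'.
\end{equation}
Since $\ell'\ne0$, these equations show that $P\in\mathcal N$. As $j=-cv$ is real, we get
\[
P'D\rho=DP=-2cvP.
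\]
Multiplying by $\ell$ and using \eqref{K11} and \eqref{K12}, we find
\[
P\ell=\frac{2B\rho^2}{cv}=2B\Big(cv+2\rho_0+\frac{\rho_0^2}{cv}\Big),\qquad\text{so}\qquad\Lambda=\frac{2B\rho_0^2}{c^2v^2}.
\]
Hence $\ell=-2/(cv)$ and $P=-B\rho^2$. Evaluate these identities at $x_*$. The inequality $\Lambda>0$ requires $B>0$, whereas $P=|p|^2>0$ requires $B<0$. This contradiction proves the lemma.
\end{proof}

\section{Conclusions and perspectives}

\subsection{Conclusions}

With one elastic constant and the quartic potential, the hedgehog is the only director distortion compatible with exact uniaxiality. Apart from hedgehogs and configurations with constant director, every equilibrium is biaxial almost everywhere, whatever the container, the anchoring and the temperature. The obstruction is local and does not involve stability.

In contrast with the two-dimensional case, the answer in three dimensions depends on the potential. The solutions (E1)--(E4) account for all of this dependence. Among polynomial potentials, rigidity fails only for those whose restriction to uniaxial tensors is a constant plus a multiple of $s^6$.

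\subsection{Perspectives}

For exceptional potentials our description is local, and we have not determined which boundary value problems have solutions of type (iii). Unequal elastic constants are not covered either. Partial results are given in \cite{mw}, but Proposition~\ref{geom} has no evident analogue there. Finally, it would be useful to have a quantitative form of Theorem~\ref{main}, bounding the distance from an equilibrium to the families (i) and (ii) in terms of its biaxiality.

\end{document}
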